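\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fac}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{que}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\on}{\mathord{\upharpoonright}}
\newcommand{\Knwd}{\mathsf{K}_{\mathrm{nwd}}}
\newcommand{\Knull}{\mathsf{K}_{\mathrm{null}}}
\newcommand{\bv}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cov}{cov}
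\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Leb}{Leb}

\title[Nowhere dense without measure zero ultrafilters]{Nowhere dense ultrafilters without measure zero ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence of a nowhere dense ultrafilter does not imply the existence of a measure zero ultrafilter. It is consistent, with the continuum arbitrarily large, that nowhere dense ultrafilters exist generically and measure zero ultrafilters do not exist at all. In the same model we decide the existence of $\I$-ultrafilters for every analytic $\sigma$-ideal $\I$ of compact sets that contains the singletons: they exist exactly when no probability measure vanishes on $\I$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\subsection{Measure zero and nowhere dense ultrafilters}
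Let $\I$ be a family of compact subsets of $2^\omega$ which contains the singletons and is closed under compact subsets and finite unions. We call such a family an \emph{ideal of compact sets}. Following Baumgartner \cite{Bau95}, a non-principal ultrafilter $\U$ on $\omega$ is an \emph{$\I$-ultrafilter} if for every $f\colon\omega\to2^\omega$ there is $A\in\U$ such that the closure of $f[A]$ is in $\I$. The compact null sets give the \emph{measure zero ultrafilters}, and the compact nowhere dense sets give the \emph{nowhere dense ultrafilters}. We have
\[
\text{P-point}\ \Longrightarrow\ \text{measure zero}\ \Longrightarrow\ \text{nowhere dense},
\]
and under Martin's axiom the three classes are different \cite{Bau95}.

\subsection{The existence problem}
It is another matter whether a weaker class can be non-empty while a stronger one is empty. Shelah \cite{She98b} proved that all three classes may be empty. Nowhere dense ultrafilters may also exist in the absence of P-points (see \cite{Bre99} and the introduction of \cite{RS24}). Recently, Horvath and \"Ozalp \cite{HO26} obtained a model without P-points which has Laver ultrafilters, a special kind of measure zero ultrafilters. So the first implication above cannot be reversed at the level of existence. We consider the second one:
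\begin{quote}
\emph{If there is a nowhere dense ultrafilter, must there be a measure zero ultrafilter?}
\end{quote}
This is the measure-theoretic counterpart of a problem on discrete ultrafilters recorded by Raghavan and Stepr\=ans \cite[Section 1]{RS24}. We have not found an answer to it in the literature.

The situation for generic existence is well understood. A class of ultrafilters \emph{exists generically} if every filter base of size $<\cc$ extends to a member of the class. Brendle \cite{Bre99} showed that this holds for nowhere dense ultrafilters iff $\cof(\mathcal M)=\cc$, and for measure zero ultrafilters iff $\max\{\dd,\non(\mathcal E)\}=\cc$. Here $\mathcal E$ is the $\sigma$-ideal generated by the closed null sets. The two conditions differ in the random model, but that does not answer the question: after adding $\aleph_2$ random reals to $L$ there are even P-points \cite{Dow20}.

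\subsection{Main results}
The answer is negative. We can moreover strengthen ``nowhere dense'' to Benedikt's property M, and add summability (see Definition \ref{dfn_M}).

\begin{mainthm}(Theorem \ref{thm_main})\label{main_A}
Assume $V=L$ and let $\lambda\geq\aleph_2$ be a cardinal of uncountable cofinality. There is a cardinal-preserving forcing extension in which $\cc=\lambda$ and:
\begin{enumerate}
\item There is no measure zero ultrafilter.
\item Every filter base of size $<\cc$ extends to a summable ultrafilter with property M. In particular, nowhere dense ultrafilters exist generically.
\end{enumerate}
\end{mainthm}

Table \ref{table_models} compares this with the earlier models.

\begin{table}[h]
\caption{Existence of ultrafilters in three models.}\label{table_models}
\begin{tabular}{c|ccc}
model & P-point & measure zero & nowhere dense\\
\hline
\cite{She98b} & no & no & no\\
\cite{HO26} & no & yes & yes\\
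Theorem \ref{main_A} & no & no & yes
\end{tabular}
\end{table}

In our model a measure is the only obstruction to the existence of $\I$-ultrafilters for $G_\delta$ ideals $\I$. By \cite{KLW87}, these include all analytic $\sigma$-ideals of compact sets containing the singletons.

\begin{mainthm}(Corollary \ref{cor_classification})\label{main_B}
In the model of Theorem \ref{main_A}, the following are equivalent for every $G_\delta$ ideal $\I$ of compact sets:
\begin{enumerate}
\item There is an $\I$-ultrafilter.
\item $\I$-ultrafilters exist generically.
\item No Borel probability measure on $2^\omega$ vanishes on all members of $\I$.
\end{enumerate}
\end{mainthm}

There is also a consequence for forcing. A Cohen real avoids all closed nowhere dense sets of the ground model. Call a real \emph{Kurtz random} if it avoids all closed null sets of the ground model.

\begin{mainthm}(Corollary \ref{cor_centered})\label{main_C}
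In the model of Theorem \ref{main_A}, every atomless $\sigma$-centered forcing adds a Kurtz random real, but some atomless $\sigma$-centered forcing adds no Cohen real.
\end{mainthm}

\subsection{Methods}
We first destroy all nowhere dense ultrafilters and then add many random reals. The random reals produce new nowhere dense ultrafilters. They produce no measure zero ultrafilters, because each new closed \emph{null} set is contained in an old closed \emph{nowhere dense} set.

For this to work, the first step has to deal with more than ultrafilters. The trace of an ultrafilter of the random extension on the intermediate model need not belong to that model. What the intermediate model sees is an ideal with ccc quotient. This observation goes back to Wimmers \cite{Wim82}. Cancino-Manr\'iquez and Zapletal \cite{CZ24} used saturated filters in a similar way for models with large continuum and no nowhere dense ultrafilters at all. Random reals are also used in \cite{BCM24} to obtain P-measures without P-points.

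The poset of the first step is the version of Shelah's forcing \cite{She98b} due to Raghavan and Stepr\=ans \cite{RS24}. They proved that it is proper and has the Sacks property for maximal ideals, by running two constructions in parallel. Shelah remarked that a ccc quotient is enough for the game behind his original poset. We give a full proof for ideals with ccc quotient, running a perfect tree of constructions in parallel.

\subsection{Structure of the paper}
Section \ref{sec_review} collects definitions and standard facts. Section \ref{sec_poset} treats the poset. Section \ref{sec_random} studies the effect of random reals and proves the ZFC results behind Theorems \ref{main_B} and \ref{main_C}. The model is built in Section \ref{sec_iteration}, and Section \ref{sec_question} lists some questions.

\section{Review of ideals and the Sacks property}\label{sec_review}

Ultrafilters on $\omega$ are non-principal, and ideals on $\omega$ are proper and contain the finite sets. A \emph{filter base} is a non-empty family of infinite subsets of $\omega$ closed under finite intersections. We write $\Leb$ for both the Lebesgue measure on $[0,1]$ and the coin-tossing measure on $2^\omega$, and $\mathcal N$ for the null ideal. Compact subsets of $2^\omega$ carry the Vietoris topology. In forcing extensions, closed sets are reinterpreted from their codes.

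\begin{dfn}\label{dfn_M}
Let $\U$ be an ultrafilter on $\omega$.
\begin{enumerate}
\item (\cite{Ben98}) $\U$ has \emph{property M} if for all Borel sets $E_n\subseteq[0,1]$ with $\inf_n\Leb(E_n)>0$, there is $A\in\U$ with $\bigcap_{n\in A}E_n\neq\emptyset$.
\item $\U$ is \emph{summable} if for every $g\colon\omega\to\omega$ there is $A\in\U$ with $\sum_{i\in g[A]}\frac1{i+1}<\infty$.
\end{enumerate}
\end{dfn}

\begin{dfn}
An ideal $I$ on $\omega$ is \emph{saturated} if $\mathcal P(\omega)/I$ is ccc. We consider two statements:
\begin{itemize}
\item $\Knwd$: for every saturated ideal $I$ there is $f\colon\omega\to2^\omega$ such that $f^{-1}[N]\in I$ for every closed nowhere dense $N\subseteq2^\omega$.
\item $\Knull$: the same, for every closed null $N\subseteq 2^\omega$.
\end{itemize}
\end{dfn}

Maximal ideals are saturated. Hence $\Knull$ implies that there is no measure zero ultrafilter.

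An extension $V'\supseteq V$ has the \emph{Sacks property} if for every $h\in\omega^\omega\cap V'$ there is $S\in V$ with $|S(m)|\leq m+1$ and $h(m)\in S(m)$ for all $m$. As usual, $m+1$ may be replaced by any fixed positive function in $V$ tending to infinity.

We say that $N\subseteq2^\omega$ \emph{omits} a finite partial function $v$ if no $y\in N$ extends $v$. If $N$ is nowhere dense, then for each $k$ it omits some $v\colon[k,\ell)\to2$. To find $v$, go through the strings of length $k$ one at a time.

\begin{lem}(\cite{She98b,RS24})\label{lem_sacks_nwd}
If $V'\supseteq V$ has the Sacks property, then every closed nowhere dense set $N$ of $V'$ is contained in a closed nowhere dense set coded in $V$.
\end{lem}

\begin{proof}
The extension is $\omega^\omega$-bounding. So there is a partition in $V$ of $\omega$ into finite intervals $K_i$ such that $N$ omits some $u_i\colon K_i\to2$ for each $i$. Group the intervals into consecutive blocks, the $m$-th block consisting of $m+1$ intervals.

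The Sacks property gives in $V$, for each $m$, a list of $m+1$ functions on the $m$-th block, one of which extends all $u_i$ belonging to that block. Let $v_m$ agree with the $j$-th function of the list on the $j$-th interval of the block. Then $v_m$ extends some $u_i$, so $N$ omits $v_m$. The set $\{y:\forall m\ v_m\not\subseteq y\}$ is as required.
\end{proof}

\begin{fac}(\cite[Chapters III and VI]{She98a}, \cite[Chapter 6]{BJ95})\label{fac_iteration}
Assume $V=L$. Let $\langle\PP_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\omega_2\rangle$ be a countable support iteration of proper posets of size $\leq\cc$, and let $V_\alpha$ denote the $\PP_\alpha$-extension.
\begin{enumerate}
\item $\PP_{\omega_2}$ is proper and $\aleph_2$-cc, and $\cc\leq\aleph_2$ holds in $V_{\omega_2}$.
\item If every iterand has the Sacks property, then $V_{\omega_2}$ has the Sacks property over each $V_\alpha$.
\item During the iteration one can choose $\PP_\alpha$-names $\dot X_\alpha$ so that for every $X\subseteq\mathcal P(\omega)$ in $V_{\omega_2}$, there is $\alpha<\omega_2$ such that $\dot X_\alpha$ is interpreted as $X\cap V_\alpha$.
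\end{enumerate}
\end{fac}

Item (3) is the usual bookkeeping with a diamond sequence on the ordinals below $\omega_2$ of cofinality $\omega_1$, as in \cite[Section 2]{RS24}. A name for $X$ restricts to a $\PP_\alpha$-name for $X\cap V_\alpha$ for all such $\alpha$ in some club, and the diamond sequence guesses one of these restrictions.

\section{A poset for saturated ideals}\label{sec_poset}

\subsection{The poset}

\begin{dfn}(\cite[Section 2]{RS24})
\begin{enumerate}
\item A \emph{pattern} on $A\subseteq\omega$ is a function $p$ on $A$ such that each $p(n)$ is a function from an interval $[d_p(n),n)$ to $2$, where $0\leq d_p(n)\leq n$. We call $d_p(n)$ the \emph{label} of $n$, and the sets $d_p^{-1}\{j\}$ the \emph{classes} of $p$.
\item For patterns $p,q$ on the same set, $q\leq p$ if for each label $j$ of $p$ there are $e\leq j$ and $t_j\colon[e,j)\to2$ such that
\[
q(n)=t_j\cup p(n)\quad\text{whenever }d_p(n)=j.
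\]
\item For an ideal $I$ on $\omega$, the poset $\PP(I)$ consists of the patterns on $\omega$ all of whose classes are in $I$.
\end{enumerate}
\end{dfn}

Thus a condition promises that all members of a class will receive the same missing initial segment. The next properties are immediate from the definition.

\begin{lem}\label{lem_basic}
\begin{enumerate}
\item The relation $\leq$ is a partial order and is preserved under restriction to a subset of the domain. If $q\leq p$, then $d_q\leq d_p$, and each class of $q$ is a union of classes of $p$.
\item\label{item_glue} Suppose the domain of $p$ and $q$ is partitioned into pieces, and each class of $p$ with non-zero label lies in one piece. If $q\on B\leq p\on B$ for every piece $B$, then $q\leq p$.
\item\label{item_decide} Let $p$ be a pattern with classes in $I$, and let $k<\omega$. Filling in zeros on the classes with label $\leq k$ gives a pattern $q\leq p$ with classes in $I$ and no label in $[1,k]$.
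\end{enumerate}
\end{lem}

By (\ref{item_decide}), a generic filter $G$ determines a string $\bigcup_{p\in G}p(n)\in2^n$ for each $n$. Let $f_G(n)\in2^\omega$ be this string followed by zeros.

\begin{lem}(\cite{She98b,RS24})\label{lem_avoid}
Let $N\subseteq2^\omega$ be closed nowhere dense. Then $\PP(I)$ forces that $f_{\dot G}^{-1}[N]$ is contained in a member of $I$.
\end{lem}

\begin{proof}
Choose $0<k_0<k_1<\cdots$ and functions $v_m\colon[k_m,k_{m+1})\to2$ omitted by $N$. Given $p$, define $q\leq p$ as follows. For $j<k_1$ let $t_j$ be zero on $[0,j)$. For $k_{m+1}\leq j<k_{m+2}$ let $t_j$ be $v_m$ followed by zeros on $[k_{m+1},j)$.

Each class of $q$ is a finite union of classes of $p$, so $q\in\PP(I)$. If $d_p(n)\geq k_1$, then $q(n)$ extends some $v_m$. Hence $q$ forces $f_{\dot G}^{-1}[N]\subseteq\{n:d_p(n)<k_1\}\in I$.
\end{proof}

\subsection{Fusion}

Meeting a dense set may force us to fill in some classes completely. After infinitely many steps, the union of these classes could fall outside $I$. We therefore carry out one construction for each $x\in2^\omega$, arranged so that different constructions fill in almost disjoint sets modulo $I$.

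\begin{lem}\label{lem_fusion}
Let $I$ be saturated, $p\in\PP(I)$, and let $D_m\subseteq\PP(I)$ be open dense for $m<\omega$. There are $q\leq p$ in $\PP(I)$ and sets $W_m\subseteq D_m$, predense below $q$, with
\[
|W_m|\leq2^{4^{m+1}}.
\]
If $I$, $p$ and each $D_m$ belong to a countable $M\prec H(\chi)$, where $\chi$ is large, then we may take $W_m\subseteq M$.
\end{lem}

\begin{proof}
Enumerate $2^{<\omega}$ as $\langle s_i:i<\omega\rangle$ with non-decreasing lengths. Put $A_{-1}=d_p^{-1}\{0\}$, $T_0=\omega\setminus A_{-1}$ and $\tau_0=p\on T_0$. We construct $T_i,\tau_i,A_i,\alpha_i,\beta_i$ so that:
\begin{itemize}
\item[(a)] $\omega\setminus T_i\in I$, and $\tau_i$ is a pattern on $T_i$ with classes in $I$ and all labels $>i$.
\item[(b)] $A_i\in I$ is a union of classes of $\tau_i$, $T_{i+1}=T_i\setminus A_i$, and $\tau_{i+1}\leq\tau_i\on T_{i+1}$.
\item[(c)] $\alpha_i$ and $\beta_i$ are patterns on $A_i$ below $\tau_i\on A_i$. All labels of $\alpha_i$ equal $i+1$, and all labels of $\beta_i$ equal $0$.
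\end{itemize}

\emph{Step $i$.} Define a pattern $r_i$ on $\omega\setminus T_i$ as follows. On $A_{-1}$ it is $p$. On $A_l$, for $0\leq l<i$, it is $\beta_l$ if $s_l\subseteq s_i$ and $\alpha_l$ otherwise. Let $R_i$ be the set of patterns $\rho\leq r_i$ all of whose labels are $0$. The labels of $r_i$ are at most $i$, so $|R_i|\leq2^{i(i+1)/2}$. We will also arrange:
\begin{itemize}
\item[(d)] $\rho\cup\beta_i\cup\tau_{i+1}\in D_{|s_i|}$ for every $\rho\in R_i$.
\end{itemize}

List $R_i$ as $\rho_0,\dots,\rho_{h-1}$ and put $\theta_0=\tau_i$. Suppose $\theta_k$ is a pattern on $T_i$ with classes in $I$. Then $\rho_k\cup\theta_k\in\PP(I)$, so it has an extension in $D_{|s_i|}$. This extension has the form $\rho_k\cup\theta_{k+1}$ with $\theta_{k+1}\leq\theta_k$. At the end take $\theta\leq\theta_h$ with classes in $I$ and no label in $[1,i+1]$. Since $D_{|s_i|}$ is open, it contains $\rho_k\cup\theta$ for every $k<h$.

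Let $A_i=d_\theta^{-1}\{0\}$, $\beta_i=\theta\on A_i$ and $\tau_{i+1}=\theta\on(T_i\setminus A_i)$. For $n\in A_i$, let $\alpha_i(n)$ be $\tau_i(n)$ together with zeros on $[i+1,d_{\tau_i}(n))$. Then (a)--(d) hold. If $M$ is given, each step can be carried out inside $M$.

\emph{The condition $q$.} If $n\in T_i$, then $i<d_{\tau_i}(n)\leq n$. So $\bigcap_iT_i=\emptyset$, and the sets $A_i$ for $i\geq-1$ partition $\omega$. For $x\in2^\omega$ define a pattern on $\omega$ by
\[
q_x=(p\on A_{-1})\cup\bigcup_{s_i\subseteq x}\beta_i\cup\bigcup_{s_i\not\subseteq x}\alpha_i.
\]
Its classes with non-zero label are among the sets $A_i\in I$. Its class with label $0$ is
\[
L_x=A_{-1}\cup\bigcup_{s_i\subseteq x}A_i.
\]
For $x\neq y$, the set $L_x\cap L_y$ is a finite union of sets $A_i$, so it lies in $I$. As $I$ is saturated, there is $x$ with $L_x\in I$. Fix such an $x$ and put $q=q_x\in\PP(I)$.

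By (b) and induction, for $l\geq i$ the set $A_l$ is a union of classes of $\tau_i$, and $\tau_l\leq\tau_i\on T_l$. So (c) and Lemma \ref{lem_basic}(\ref{item_glue}) give
\begin{equation}\label{eq_tail}
q\on T_i\leq\tau_i\quad\text{for all }i<\omega.
\end{equation}
In particular $q\leq p$.

\emph{The sets $W_m$.} Given $m$, let $i$ be such that $s_i=x\on m$, and put
\[
W_m=\{\rho\cup\beta_i\cup\tau_{i+1}:\rho\in R_i\}\subseteq D_m.
\]
The bound on $|W_m|$ follows from $i<2^{m+1}$. If $M$ is given, then $W_m$ is a finite element of $M$, and so $W_m\subseteq M$.

For $l<i$ we have $|s_l|\leq m$, so $s_l\subseteq x$ iff $s_l\subseteq s_i$. Hence $q\on(\omega\setminus T_i)=r_i$, and also $q\on A_i=\beta_i$. Let $q'\leq q$ be any condition. Extending it, we may assume that it has no label in $[1,i]$. Then $\rho=q'\on(\omega\setminus T_i)$ belongs to $R_i$. By \eqref{eq_tail} and Lemma \ref{lem_basic}(\ref{item_glue}), $q'\leq\rho\cup\beta_i\cup\tau_{i+1}$. Thus $W_m$ is predense below $q$.
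\end{proof}

\begin{thm}\label{thm_proper}
If $I$ is saturated, then $\PP(I)$ is proper and has the Sacks property.
\end{thm}

\begin{proof}
If the $D_m$ list the open dense sets in $M$, then the condition $q$ of Lemma \ref{lem_fusion} is $M$-generic. If $D_m$ consists of the conditions deciding $\dot h(m)$, then $q$ allows at most $2^{4^{m+1}}$ values for $\dot h(m)$.
\end{proof}

\section{Random reals and closed null sets}\label{sec_random}

\subsection{From nowhere dense sets to null sets}

The next lemma is a forcing counterpart of Brendle's theorem \cite{Bre99} that $\max\{\dd,\non(\mathcal E)\}$ many meager sets suffice to cover each closed null set.

\begin{lem}\label{lem_cover}
Let $\BB$ be a measure algebra with probability measure $\nu$. Then $\BB$ forces that every closed null subset of $2^\omega$ is contained in a closed nowhere dense set coded in the ground model.
\end{lem}

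\begin{proof}
Let $\dot N$ be forced to be closed and null. For $s\in2^{<\omega}$ put
\[
w(s)=\nu\bigl(\bv{[s]\cap\dot N\neq\emptyset}\bigr).
\]
The proportion of strings $s\in2^\ell$ with $[s]\cap\dot N\neq\emptyset$ is forced to decrease to $0$ as $\ell\to\infty$. Its expectation is $2^{-\ell}\sum_{s\in2^\ell}w(s)$, so this also tends to $0$. Given $t\in2^{<\omega}$ and $\varepsilon>0$, take $\ell\geq|t|$ for which the expectation is below $\varepsilon2^{-|t|}$. Then some $s\in2^\ell$ extending $t$ has $w(s)<\varepsilon$.

Enumerate $2^{<\omega}$ as $\langle t_i:i<\omega\rangle$ and choose $s_i\supseteq t_i$ with $w(s_i)<2^{-i}$. Each set
\[
N_j=2^\omega\setminus\bigcup_{i\geq j}[s_i]
\]
is closed nowhere dense, and $\nu(\bv{\dot N\not\subseteq N_j})\leq2^{1-j}$. Hence it is forced that $\dot N\subseteq N_j$ for some $j$.
\end{proof}

\begin{thm}\label{thm_transfer}
Assume $\Knwd$. Then every measure algebra forces $\Knull$. In particular, there is no measure zero ultrafilter after adding any number of random reals.
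\end{thm}

\begin{proof}
Let $\dot J$ be forced to be a saturated ideal on $\omega$. In the ground model put
\[
I=\{A\subseteq\omega:{}\Vdash A\in\dot J\}.
\]
This is an ideal, and we claim that it is saturated. Otherwise there are $A_\xi\notin I$ for $\xi<\omega_1$ with pairwise intersections in $I$. The Boolean values $\bv{A_\xi\notin\dot J}$ are non-zero. By the ccc, some condition forces that uncountably many of them are in the generic filter. That condition forces that $\dot J$ is not saturated, a contradiction.

Let $f$ witness $\Knwd$ for $I$. In the extension, let $J$ interpret $\dot J$ and let $N$ be closed null. By Lemma \ref{lem_cover}, $N\subseteq N'$ for a closed nowhere dense set $N'$ coded in the ground model. Then $f^{-1}[N]\subseteq f^{-1}[N']\in I\subseteq J$.
\end{proof}

\subsection{Ultrafilters from $\cov(\mathcal N)=\cc$}

The part of the next lemma on property M is known (see \cite{Ben98} and \cite[\S538]{Fre08}). For the generic existence of summable ultrafilters, compare \cite{BF17}. We include the proof to have both properties at once.

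\begin{lem}\label{lem_generic}
If $\cov(\mathcal N)=\cc$, then every filter base of size $<\cc$ extends to a summable ultrafilter with property M.
\end{lem}

\begin{proof}
Definition \ref{dfn_M} lists $\cc$ requirements, which we meet by a recursion of length $\cc$. It suffices to show that, for a filter base $\F$ of size $<\cc$, each requirement has a witness $A$ with $A\cap X$ infinite for all $X\in\F$.

Suppose $\Leb(E_n)\geq\varepsilon>0$ for all $n$. For $X\in\F$ let
\[
E_X=\{r:r\in E_n\text{ for infinitely many }n\in X\}.
\]
Then $\Leb(E_X)\geq\varepsilon$ and $E_{X\cap Y}\subseteq E_X\cap E_Y$. Take a decreasing sequence $X_j\in\F$ with $\Leb(E_{X_j})\to\inf_{X\in\F}\Leb(E_X)$, and put $E=\bigcap_jE_{X_j}$. Then $\Leb(E)\geq\varepsilon$, and $E\setminus E_X$ is null for every $X\in\F$. Since $|\F|<\cov(\mathcal N)$, some $r\in E$ belongs to all $E_X$. Take $A=\{n:r\in E_n\}$.

Now let $g\colon\omega\to\omega$. If $\sum_{i\in g[X]}\frac1{i+1}<\infty$ for some $X\in\F$, take $A=X$. Otherwise form a random set $B\subseteq\omega$ by including each $i$ independently with probability $\frac1{i+2}$. Almost surely $\sum_{i\in B}\frac1{i+1}<\infty$, as this sum has finite expectation. For each $X\in\F$, almost surely $B\cap g[X]$ is infinite, by the second Borel--Cantelli lemma. Since $|\F|<\cov(\mathcal N)$, some $B$ has all these properties. Take $A=g^{-1}[B]$.
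\end{proof}

\subsection{A dichotomy for ideals of compact sets}

The proof of the following theorem uses a separation argument of the kind introduced by Kelley \cite{Kel59}.

\begin{thm}\label{thm_dichotomy}
Let $\I$ be a $G_\delta$ ideal of compact sets. Exactly one of the following holds:
\begin{enumerate}
\item\label{item_measure} Some Borel probability measure on $2^\omega$ vanishes on all members of $\I$.
\item\label{item_randomset} There is a Borel set $K\subseteq[0,1]\times2^\omega$ such that $K_r=\{y:(r,y)\in K\}$ is in $\I$ for all $r$, and $\Leb\{r:y\in K_r\}\geq\frac12$ for all $y$.
\end{enumerate}
In case (\ref{item_measure}), every $\I$-ultrafilter is a measure zero ultrafilter. In case (\ref{item_randomset}), every ultrafilter with property M is an $\I$-ultrafilter.
\end{thm}

\begin{proof}
By Fubini's theorem the two cases exclude each other. Suppose that (\ref{item_measure}) fails. We first claim that
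\begin{equation}\label{eq_sup}
\sup_{L\in\I}\mu(L)=1\quad\text{for every Borel probability measure }\mu.
\end{equation}
Take an increasing sequence $L_j\in\I$ whose measures tend to the supremum, and let $F=\bigcup_jL_j$. Then $\mu(L\setminus F)=0$ for every $L\in\I$. If $\mu(F)<1$, the normalized restriction of $\mu$ to $2^\omega\setminus F$ witnesses (\ref{item_measure}). This proves \eqref{eq_sup}.

Write $\I=\bigcap_n\mathcal O_n$ with $\mathcal O_n$ open. Let $\mathcal V_n$ consist of the compact sets all of whose compact subsets are in $\mathcal O_n$. Its complement is the projection of the compact set $\{(L,L'):L'\subseteq L,\ L'\notin\mathcal O_n\}$, so $\mathcal V_n$ is open. It is closed under compact subsets, and $\I=\bigcap_n\mathcal V_n$. Since $\mathcal V_n$ is open, every member of $\I$ is contained in a clopen member of $\mathcal V_n$.

Put $\delta_n=2^{-n-2}$. Let $H_n\subseteq C(2^\omega)$ be the convex hull of the characteristic functions of the clopen members of $\mathcal V_n$. We claim that $H_n$ meets the open convex set
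\[
O=\{h\in C(2^\omega):\min h>1-\delta_n\}.
\]
Otherwise the Hahn--Banach theorem gives a non-zero continuous linear functional $\Lambda$ with $\sup\Lambda[H_n]\leq\inf\Lambda[O]$. As $O$ is closed under adding non-negative functions, $\Lambda$ is positive. After scaling, it is a probability measure $\mu$. Then $\mu(C)\leq1-\delta_n$ for every clopen $C\in\mathcal V_n$, contradicting \eqref{eq_sup}.

So there is a convex combination $\sum_ia_i1_{C_i}>1-\delta_n$ with clopen $C_i\in\mathcal V_n$. Partition $[0,1]$ into intervals of lengths $a_i$, and let $C_n(r)=C_i$ for $r$ in the $i$-th interval. Put $K_r=\bigcap_nC_n(r)$. Then $K_r\in\I$, and for every $y$,
\[
\Leb\{r:y\notin K_r\}\leq\sum_n\delta_n=\tfrac12.
\]
This proves (\ref{item_randomset}).

Next assume (\ref{item_randomset}), and let $\U$ have property M. Given $f\colon\omega\to2^\omega$, apply property M to the sets $E_n=\{r:f(n)\in K_r\}$. We get $A\in\U$ and $r$ with $f[A]\subseteq K_r\in\I$.

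Finally, let $\mu$ witness (\ref{item_measure}). It has no atoms, so $\varphi(y)=\mu\{z:z\leq_{\rm lex}y\}$ defines a continuous map from $2^\omega$ onto $[0,1]$. This map sends each cylinder $[s]$ into an interval of length $\mu([s])$. Hence $\varphi[L]$ is compact and null for every $L\in\I$. Let $\psi\colon2^\omega\to[0,1]$ be the binary expansion map, which is continuous and measure preserving.

Given an $\I$-ultrafilter $\U$ and $f\colon\omega\to2^\omega$, choose $g\colon\omega\to2^\omega$ with $\varphi\circ g=\psi\circ f$. Take $A\in\U$ and $L\in\I$ with $g[A]\subseteq L$. Then $f[A]$ is contained in the closed null set $\psi^{-1}[\varphi[L]]$.
\end{proof}

\begin{rem}\label{rem_M}
The compact nowhere dense sets form a $G_\delta$ ideal. No probability measure vanishes on it: for a measure without atoms, a countable dense set has an open neighborhood of measure $<1$. So Theorem \ref{thm_dichotomy} includes Shelah's observation \cite{She98b} that ultrafilters with property M are nowhere dense.
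\end{rem}

\subsection{Application to $\sigma$-centered forcing}

\begin{fac}(\cite{BS01})\label{fac_BS}
There is an atomless $\sigma$-centered forcing adding no Cohen real iff there is a nowhere dense ultrafilter.
\end{fac}

The next lemma is an analogue of one direction of Fact \ref{fac_BS} for closed null sets.

\begin{lem}\label{lem_kurtz}
$\Knull$ implies that every atomless $\sigma$-centered forcing adds a Kurtz random real.
\end{lem}

\begin{proof}
Let $B$ be the Boolean completion of the forcing. Write $B\setminus\{0\}=\bigcup_np_n$, where each $p_n$ is an ultrafilter on $B$. We define $a_s\in B\setminus\{0\}$ and $\sigma_s\in2^{<\omega}$ for $s\in\omega^{<\omega}$, starting with $a_\emptyset=1$ and $\sigma_\emptyset=\emptyset$.

Given $a_s$, choose an infinite partition $\langle a_{s^\frown k}:k<\omega\rangle$ of $a_s$ into non-zero elements outside $p_{|s|}$. This is possible because $B$ is atomless and ccc. Let $Z_s$ be the set of $n$ such that $p_n$ contains $a_s$ but no $a_{s^\frown k}$. For $n\in Z_s$,
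\[
\U_{s,n}=\Bigl\{A\subseteq\omega:\bigvee_{k\in A}a_{s^\frown k}\in p_n\Bigr\}
\]
is a non-principal ultrafilter. If $Z_s\neq\emptyset$, the sets belonging to none of these countably many ultrafilters form a saturated ideal $J_s$. In that case let $f_s$ witness $\Knull$ for $J_s$. Otherwise let $f_s\colon\omega\to2^\omega$ be arbitrary. Put
\[
\sigma_{s^\frown k}=\sigma_s{}^\frown\bigl(f_s(k)\on(k+1)\bigr).
\]
Let $\dot y$ be the name for a real such that $a_s\Vdash\sigma_s\subseteq\dot y$ for all $s$.

Suppose $b\neq0$ forces $\dot y\in N$, where $N$ is a closed null set of the ground model. Take $n$ with $b\in p_n$. No $a_s$ with $|s|=n+1$ lies in $p_n$, so $n\in Z_s$ for some $s$. The set $A=\{k:b\wedge a_{s^\frown k}\neq0\}$ belongs to $\U_{s,n}$.

Let $N'=\{z:\sigma_s{}^\frown z\in N\}$, which is closed and null. For $k\in A$, the cylinder $[f_s(k)\on(k+1)]$ meets $N'$. Therefore $N'\cup f_s[A]$ is also closed and null. Its preimage under $f_s$ contains $A\notin J_s$, a contradiction.
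\end{proof}

\section{Iteration}\label{sec_iteration}

Throughout this section assume $V=L$.

\begin{con}\label{con_W}
Define a countable support iteration $\langle\PP_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\omega_2\rangle$ together with names $\dot X_\alpha$ as in Fact \ref{fac_iteration}(3). In $V_\alpha$, let $I_\alpha$ be the interpretation of $\dot X_\alpha$ if this is a saturated ideal, and any maximal ideal otherwise. Let $\mathbb Q_\alpha=\PP(I_\alpha)$. Write $W$ for the final model $V_{\omega_2}$.
\end{con}

Each iterand has size $\leq\cc$. By Theorem \ref{thm_proper}, it is proper and has the Sacks property, so Fact \ref{fac_iteration} applies.

\begin{thm}\label{thm_W}
$\Knwd$ holds in $W$.
\end{thm}

\begin{proof}
Let $I\in W$ be a saturated ideal. Take $\alpha$ such that $\dot X_\alpha$ is interpreted as $I\cap V_\alpha$. This ideal is saturated in $V_\alpha$, because an uncountable antichain there would remain one in $W$. Hence $I_\alpha=I\cap V_\alpha$. Let $f$ be the function added by $\PP(I_\alpha)$.

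Let $N\in W$ be closed nowhere dense. By Fact \ref{fac_iteration}(2) and Lemma \ref{lem_sacks_nwd}, $N$ is contained in a closed nowhere dense set $N'$ coded in $V_\alpha$. By Lemma \ref{lem_avoid}, $f^{-1}[N']$ is contained in a member of $I_\alpha\subseteq I$.
\end{proof}

\begin{thm}\label{thm_main}
Let $\lambda\geq\aleph_2$ be a cardinal of uncountable cofinality, and let $W[G]$ be obtained by adding $\lambda$ random reals to $W$ with the measure algebra of $2^\lambda$. Then $W[G]$ has the same cardinals as $V$ and satisfies:
\begin{enumerate}
\item $\dd=\aleph_1$ and $\cov(\mathcal N)=\cc=\lambda$.
\item $\Knull$. In particular, there is no measure zero ultrafilter.
\item Every filter base of size $<\cc$ extends to a summable ultrafilter with property M. In particular, nowhere dense ultrafilters exist generically.
\end{enumerate}
\end{thm}

\begin{proof}
The first step is proper and $\aleph_2$-cc, and the second is ccc, so cardinals are preserved. Both steps are $\omega^\omega$-bounding, so $\dd=\aleph_1$.

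We have $\lambda^{\aleph_0}=\lambda$ in $V$. This remains true in $W$, since there $\cc\leq\aleph_2$ and every countable set of ordinals is covered by a countable set from $V$. Hence $\cc\leq\lambda$ in $W[G]$. Fewer than $\lambda$ Borel null sets of $W[G]$ are coded using fewer than $\lambda$ coordinates, and a random real read from unused coordinates avoids them all. Thus $\cov(\mathcal N)=\cc=\lambda$.

Item (2) follows from Theorems \ref{thm_W} and \ref{thm_transfer}. Item (3) follows from Lemma \ref{lem_generic} and Remark \ref{rem_M}.
\end{proof}

\begin{cor}\label{cor_classification}
In $W[G]$, let $\I$ be a $G_\delta$ ideal of compact sets. If some Borel probability measure vanishes on $\I$, there is no $\I$-ultrafilter. Otherwise $\I$-ultrafilters exist generically.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm_dichotomy} in $W[G]$, together with Theorem \ref{thm_main}(2) in the first case and Theorem \ref{thm_main}(3) in the second.
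\end{proof}

\begin{cor}\label{cor_centered}
In $W[G]$, every atomless $\sigma$-centered forcing adds a Kurtz random real, and some atomless $\sigma$-centered forcing adds no Cohen real.
\end{cor}

\begin{proof}
By Theorem \ref{thm_main}, Lemma \ref{lem_kurtz} and Fact \ref{fac_BS}.
\end{proof}

\section{Question and Discussion}\label{sec_question}

\begin{que}
Is there a discrete ultrafilter in $W[G]$?
\end{que}
An ultrafilter $\U$ is discrete if every $f\colon\omega\to2^\omega$ maps some member of $\U$ onto a discrete set. Our argument does not decide this question, and so we do not settle the problem from \cite{RS24} mentioned in the introduction. Every closed nowhere dense set lies in the closure of a discrete set, so Lemma \ref{lem_cover} has no analogue for discrete sets.

\begin{que}
Does Corollary \ref{cor_classification} extend to coanalytic $\sigma$-ideals of compact sets?
\end{que}
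The non-existence half holds for every ideal of compact sets, since that part of Theorem \ref{thm_dichotomy} uses no definability. The $G_\delta$ assumption was needed only to assemble a random member of $\I$ from clopen approximations.

\begin{que}
Is it consistent that $\cov(\mathcal N)=\aleph_1$ and nowhere dense ultrafilters exist generically, while there is no measure zero ultrafilter?
\end{que}
The proof of Theorem \ref{thm_transfer} works for any ccc forcing satisfying the conclusion of Lemma \ref{lem_cover}. By Brendle's characterization, it would be enough to find such a forcing over $W$ which gives $\cof(\mathcal M)=\cc$ and keeps $\cov(\mathcal N)=\aleph_1$.

\end{document}
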